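# The feasible region for subtrees is an infinite polygon on five vertices and is undecidable in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$-profile of a tree records the proportion of each shape among its subtrees on $k$ vertices. Bubeck and Linial showed that the limits of $k$-profiles form a convex set $\Delta(k)$, and proposed to find the linear inequalities that define it. We prove that, for every large fixed $k$, no algorithm recognises these inequalities. In the first non-trivial case $k=5$ there is such an algorithm. The set $\Delta(5)$ is a polygon with infinitely many rational vertices. We give all but finitely many in closed form, and the others come from projecting the cycle polytope of a finite overlap hypergraph. We also show that the smallest tree other than a path or a star has inducibility $768/1063$.

## 1. Introduction

### 1.1. Motivations

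A large combinatorial object can be summarised by the frequencies of its small pieces, and one wants to know which frequency vectors occur. For trees this question is due to Bubeck and Linial [BL].

Let $\mathcal T_k$ be the set of unlabelled trees on $k\ge4$ vertices, and let $c(H,T)$ be the number of subtrees of a tree $T$ isomorphic to $H$. Put
$$\vec c_k(T)=(c(H,T))_{H\in\mathcal T_k},\qquad Z_k(T)=\|\vec c_k(T)\|_1,\qquad \vec p_k(T)=\vec c_k(T)/Z_k(T).$$
The *feasible region* is
$$\Delta(k)=\{\vec v \mid \exists\,(T_m)\text{ such that }|T_m|\to\infty\text{ and }\vec p_k(T_m)\to\vec v\,\}.$$
We write $\Delta_D(k)$ for the same set when the trees $T_m$ have maximum degree at most $D$, where $D\ge2$.

For dense graphs the analogous region is not convex, and Hatami and Norine [HN] proved that its linear inequalities are undecidable. Bubeck and Linial proved that $\Delta(k)$ is convex. They took this as a sign that trees might be more tractable, and proposed the following.

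**Problem 1.1** ([BL]). Find the linear inequalities that define $\Delta(k)$.

### 1.2. Earlier results on the feasible region

The set $\Delta(4)$ is a segment. The trees on five vertices are the path, the star and the *wye*. We denote their counts, or their proportions, by $(P,S,Y)$.

The *$d$-millipede* is a long path with $d$ leaves attached to each vertex. Let $\vec m_d$ be its limiting profile. Bubeck and Linial showed that $[\vec m_0,\vec m_1]$ is a face of $\Delta(5)$, and asked about the other segments $[\vec m_d,\vec m_{d+1}]$. Bubeck, Edwards, Mania and Supko [BEMS] answered positively for $d=1$. They answered negatively for $d\ge4$, using caterpillars with periodic degree sequences. They left the shape of $\Delta(5)$ open.

For general $k$, Czabarka, Székely and Wagner [CSW] proved that a vanishing proportion of paths forces almost all subtrees to be stars. Chan, Král', Mohar and Wood [CKMW] studied the *inducibility* of a tree $H$, which is the maximum of the coordinate $H$ on $\Delta(|H|)$. They bounded it away from $1$ for all trees other than paths and stars. We know of no earlier exact value for such a tree.

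### 1.3. Main results

Our first result says that Problem 1.1 has no effective solution, even with $k$ fixed.

**Theorem 1.2.** *There is $k_0$ such that, for each fixed $k\ge k_0$, no algorithm decides whether a given linear inequality with integer coefficients holds on $\Delta(k)$. The valid inequalities are not even recursively enumerable.*

Hence no method with finite, mechanically checkable certificates can prove all of them. This includes any analogue of flag algebras.

The case $k=5$ is different. Let $\vec s=(0,1,0)$ be the profile of a star, and let $\vec q_n$ be the profile proportional to
$$(P_n,S_n,Y_n)=\Big(2n+9,\ \ 2\tbinom{n+1}4+\tfrac12,\ \ n^2(n-1)+\tbinom n2+6\Big).$$

**Theorem 1.3.** *There are integers $n_0$ and $D_0$ such that*
$$\Delta(5)=\operatorname{conv}\big(\Delta_{D_0}(5)\cup\{\vec q_n\mid n\ge n_0\}\cup\{\vec s\}\big).$$
*The set $\Delta_{D_0}(5)$ is a rational polygon, and $[\vec q_n,\vec q_{n+1}]$ is an edge of $\Delta(5)$ for every $n\ge n_0$. In particular, the vertices of $\Delta(5)$ are rational and accumulate only at $\vec s$, and the linear inequalities of $\Delta(5)$ are decidable.*

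The constants given by our proof are large, and we do not list the finitely many remaining vertices. Conjecture 4.1 proposes a list. We do determine two supporting lines in that range.

**Theorem 1.4.** *The following inequalities hold on $\Delta(5)$ and are tight.*

(a) *$29Y\le144S+42P$. Thus $[\vec m_2,\vec m_3]$ lies in the boundary of $\Delta(5)$. The segment $[\vec m_3,\vec m_4]$ does not.*

(b) *$295Y\le768(S+P)$. Thus the inducibility of the wye is $768/1063$.*

### 1.4. Overlap graphs and cycle polytopes

Our starting point is the work of Borga and Penaguiao [BP] on consecutive patterns of permutations. They read a permutation as a walk in an overlap graph. Pattern frequencies then satisfy balance equations, and every solution is realised by repeating cycles and concatenating the results. In [BP2] they also use projections of such cycle polytopes.

A rooted tree branches, so we replace the overlap graph by a hypergraph. Its cycles carry pendant trees. The points $\vec q_n$ and our extremal trees for the wye come from such cycles, and are not built from caterpillars.

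Several other ingredients are borrowed.

- Gluing trees at leaves is from [BL], and periodic caterpillars are from [BEMS].
- Realising local statistics by matching types is familiar from the theory of unimodular trees [BLS].
- Our *potentials* are dual variables for balance equations, as in the classical maximum mean cycle problem.
- Reducing Hilbert's tenth problem to counting inequalities goes back to Ioannidis and Ramakrishnan [IR] and to [HN]. The obstacle here is that all counted subtrees must have the same size.

### 1.5. Outline of the paper

- Section 2 describes $\Delta_D(k)$ by a cycle polytope.
- Section 3 proves Theorem 1.3.
- Section 4 proves Theorem 1.4.
- Section 5 proves Theorem 1.2, and depends only on Section 2.

### 1.6. Notation

**Trees.** A *branch vertex* has degree at least three. A *caterpillar* is a tree whose non-leaves form a path. The number of embeddings of $H$ in $T$ is $\operatorname{inj}(H,T)=|\operatorname{Aut}H|\,c(H,T)$.

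Let $T$ have at least $k$ vertices and maximum degree $D$. Then
$$Z_k(T)\ge\max\Big(|T|/k,\ \tbinom D{k-1}\Big),\tag{1}$$
and each edge of $T$ lies in at most $(kD)^{k-2}$ subtrees on $k$ vertices.

**Numbers.** We write $t_+=\max(t,0)$ and $e_2(c_1,\dots,c_m)=\sum_{i<j}c_ic_j$. The falling factorial is $(x)_a=x(x-1)\cdots(x-a+1)$.

## 2. Bounded degrees give a projected cycle polytope

We first reduce to bounded degree, and then describe the bounded-degree regions. Note that $\Delta(k)$ and $\Delta_D(k)$ are closed, being sets of limit points.

### 2.1. Reduction to bounded degree

**Lemma 2.1.**

(a) *$\Delta(k)$ is the closure of $\bigcup_D\Delta_D(k)$.*

(b) *A linear form $\ell$ is non-positive on $\Delta_D(k)$ if and only if $\ell(\vec c_k(T))$ is bounded above on trees of maximum degree at most $D$.*

*Proof.* Let $T$ have at least $k$ vertices and maximum degree at most $D$. Chain $m$ copies of $T$ by edges between distinct leaves. The resulting tree $T^{(m)}$ has maximum degree at most $D$, and
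$$\|\vec c_k(T^{(m)})-m\,\vec c_k(T)\|_1\le m(kD)^{k-2}.$$
So $\vec p_k(T)$ is within $2(kD)^{k-2}/Z_k(T)$ of $\Delta_D(k)$. Take $D$ to be the maximum degree of $T$. By (1), this distance tends to zero as $|T|\to\infty$, which proves (a).

If $\ell(\vec c_k(T))>\|\ell\|_\infty(kD)^{k-2}$, then $\ell$ is positive at every limit point of $\vec p_k(T^{(m)})$. This gives one direction of (b). The other follows from (1). ∎

### 2.2. The overlap hypergraph

Fix $k$ and $D$. Let $\mathcal R_j$ be the finite set of rooted trees of height at most $j$ in which each vertex has at most $D-1$ children.

For $\tau\in\mathcal R_{k-1}$, let $\operatorname{beg}(\tau)\in\mathcal R_{k-2}$ be its truncation at height $k-2$. Let $\operatorname{end}(\tau)$ be the multiset of subtrees rooted at the children of the root, and let $m(\tau,\rho)$ be the multiplicity of $\rho$ in it.

**Definition 2.2.** The *overlap hypergraph* has vertex set $\mathcal R_{k-2}$. Each $\tau\in\mathcal R_{k-1}$ is a hyperedge from $\operatorname{beg}(\tau)$ to $\operatorname{end}(\tau)$. Its *cycle polytope* is
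$$Q=\Big\{z\in[0,1]^{\mathcal R_{k-1}}\ \Big|\ \sum_\tau z_\tau=1,\ \ \sum_{\operatorname{beg}(\tau)=\rho}z_\tau=\sum_\tau m(\tau,\rho)z_\tau\ \ \forall\rho\in\mathcal R_{k-2}\Big\}.$$

Let $\vec r(\tau)$ count, by shape, the $k$-vertex subtrees of $\tau$ that contain the root. Put $\Pi z=\sum_\tau z_\tau\vec r(\tau)$.

**Theorem 2.3.** *We have $\Delta_D(k)=\{\Pi z/\|\Pi z\|_1\mid z\in Q\}$. This is a rational polytope, computable from $k$ and $D$.*

*Proof.* Root a tree $T$ of maximum degree at most $D$ at a leaf. The *type* of a vertex is the tree of its descendants, truncated at height $k-1$. Let $N_\tau$ count the vertices of type $\tau$. Counting each subtree at its top vertex gives $\vec c_k(T)=\Pi N$.

For $N$, both sides of the balance equation at $\rho$ count the vertices whose type truncates to $\rho$, except that the right side omits the root. So every limit point of $N/|T|$ lies in $Q$. With (1), this gives one inclusion.

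Conversely, let $N$ be a positive multiple of a rational point of $Q$, with integer entries. Take $N_\tau$ nodes labelled $\tau$, and give each one slot for every member of $\operatorname{end}(\tau)$. By balance, slots and nodes can be matched bijectively so that a slot $\rho$ receives a node whose label truncates to $\rho$. Make that node a child of the owner of the slot.

Unfold this directed graph from any node. By induction on $j\le k-1$, the unfolding agrees with the label of the node up to height $j$.

Every node has exactly one parent. Hence each component is a directed cycle with trees hanging from it. Take $m$ copies of a component and choose an arc of its cycle. Redirect this arc from each copy to the next, and delete it in the last copy. We obtain a tree in which all but $O(1)$ vertices have their label as their type.

Join the trees coming from the different components at leaves. The result has maximum degree at most $D$ and count vector $m\Pi N+O(1)$. Thus $\Pi N/\|\Pi N\|_1\in\Delta_D(k)$, and $\|\Pi N\|_1\ge\|N\|_1/k$ by (1).

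Rational points are dense in $Q$, so the second inclusion follows. Finally, a rational linear-fractional map with positive denominator sends a rational polytope to a rational polytope. ∎

## 3. The feasible region $\Delta(5)$ is an infinite polygon

We prove Theorem 1.3 in two steps. We find the edges near $\vec s$, and then show that bounded degrees suffice elsewhere.

### 3.1. Periodic trees

The *weight* of a vertex $v$ is $x_v=\deg v-1$. Put
$$s(b)=\binom{b+1}4,\qquad y(a,b)=b\binom a2+a\binom b2=\frac{ab(a+b-2)}2 .$$
Count paths and stars at their centres, and wyes at their inner edge. This gives
$$P=\sum_ve_2(x_u:u\sim v),\qquad S=\sum_vs(x_v),\qquad Y=\sum_{uv\in E(T)}y(x_u,x_v).\tag{2}$$
We describe a tree by its non-leaves and their weights, adding leaves as needed.

**Example 3.1.** A caterpillar with periodic weights $(x_i)$ has, per period,
$$(P,S,Y)=\sum_i\big(x_{i-1}x_{i+1},\ s(x_i),\ y(x_i,x_{i+1})\big).$$
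For the $d$-millipede all weights equal $x=d+1$, giving $(x^2,\,s(x),\,x^2(x-1))$.

**Example 3.2.** Take a long path whose weights repeat $3,1,1$. From each vertex of weight $3$ hang two paths with weights $1,1,b_1,\dots,b_r$, where $r\ge2$. We call this the *comb with teeth* $(b_1,\dots,b_r)$. Per tooth, (2) gives
$$P=9+b_1+b_2+\sum_{i=2}^{r-1}b_{i-1}b_{i+1},\qquad S=\frac12+\sum_is(b_i),\qquad Y=6+\binom{b_1}2+\sum_{i=1}^{r-1}y(b_i,b_{i+1}).$$
The teeth $(n,n)$ give $\vec q_n$. The teeth $(4,6,6,4)$ give $(67,\,161/2,\,384)$.

### 3.2. Potentials

Fix $\gamma,\epsilon>0$ and put
$$F=\gamma Y-\epsilon S-P,\qquad w(a,b)=\gamma y(a,b)-\epsilon s(b).$$
Let $\Phi(a,b)\ge0$ be defined for integers $a,b\ge1$, and set $V=w+\Phi$. For a list $c=(c_1,\dots,c_m)$ of positive integers with sum $\sigma$, define
$$\mathcal L_{a,b}(c)=\sum_iV(b,c_i)-a\sigma-e_2(c).$$

**Definition 3.3.** The function $\Phi$ is a *potential* if
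$$\mathcal L_{a,b}(c)\le\Phi(a,b)\quad\text{for all }a,b\ge1\text{ and all lists with }m\le b.\tag{3}$$

**Lemma 3.4.** *If a potential exists, then $F\le0$ on $\Delta(5)$.*

*Proof.* Root $T$ at a leaf. Consider a vertex of weight $b\ge1$ whose parent has weight $a$. Let $c$ list the positive weights among its $b$ children, and give the vertex the charge $w(a,b)-a\sigma-e_2(c)$. By (2), the charges sum to $F(T)$.

By (3) and induction from the bottom, if $a\ge1$ then the vertex and its descendants have total charge at most $V(a,b)$. Only the child of the root has $a=0$. So $F(T)$ is bounded above in terms of the maximum degree, and Lemma 2.1 applies. ∎

All our potentials have, for some $K>0$,
$$\Phi(1,1)=K,\qquad\Phi(a,1)=(K-a)_+\quad(a\ge2).\tag{4}$$

**Observation 3.5.** Suppose that (4) holds and that $V(1,c)\le K+c$ for all $c\ge2$. Then (3) holds for $b=1$. Indeed, the list $(1)$ gives $K-a$, and a list $(c)$ with $c\ge2$ gives at most $K-2(a-1)$.

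**Observation 3.6.** It suffices to check (3) on *irredundant* lists, for which deleting any entry lowers $\mathcal L_{a,b}$. These satisfy $V(b,c_i)>c_i(a+\sigma-c_i)>0$ for all $i$.

Suppose also that $m\ge2$ and that $V(b,c_i)\le\theta c_i$ for all $i$. Then $a+\sigma-c_i<\theta$ for all $i$. Hence $a<\theta$, $\sigma<2\theta$ and $\mathcal L_{a,b}(c)\le2\theta^2$.

### 3.3. The edges near the star

In this subsection $n$ is large, and asymptotic notation refers to $n\to\infty$. Define $\gamma$ and $\epsilon$ by requiring $F$ to vanish at $\vec q_n$ and $\vec q_{n+1}$. This amounts to
$$\gamma Y_n-\epsilon S_n=2n+9,\qquad\gamma(3n^2+2n)-\epsilon(n^3-n)/3=2 .$$
So $\gamma\sim6/n^2$ and $\epsilon\sim48/n^3$. Put $K=9+\epsilon/2-6\gamma$, and note that $K\le9-5\gamma$.

**Lemma 3.7.** *Let $f(b,c)=w(1,b)+w(b,c)-b-c$. Then $f(b,c)\le K$ for all integers $b,c\ge0$. Moreover, $F(\vec q_b)<0$ unless $b\in\{n,n+1\}$.*

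*Proof.* Consider $\psi(b)=f(b,b)-K=\gamma Y_b-\epsilon S_b-P_b$. It is a quartic in $b$ with negative leading coefficient, and it vanishes at $n$ and $n+1$. We have $\psi(0)=-K<0$ and $\psi(-n/4)\sim25n/64>0$. So its other two roots are negative, and $\psi<0$ at all other non-negative integers.

For $b+c\ge1$, direct expansion gives
$$f(b,b)+f(c,c)-2f(b,c)=\gamma(b+c-1)\Big((b-c)^2-\frac{b-c}2\Big)\ge0.\qquad∎$$

**Proposition 3.8.** *For large $n$, we have $F\le0$ on $\Delta(5)$.*

*Proof.* Put $C=343$, $M=2C^2$ and $\Lambda=2M$. Call $b$ *light* if $2\le b\le\Lambda$, *heavy* if $\Lambda<b\le7n$, and *huge* if $b>7n$. Let $A_b=K+b-w(1,b)$. Define $\Phi$ by (4) and
$$\Phi(a,b)=\begin{cases}\max\big(0,\ 8-a,\ A_b-2(a-1)\big)&b\text{ light},\\[2pt] \max\big(M\mathbf 1_{a\le C},\ \max_{0\le c\le7n}(w(b,c)-ac)\big)&b\text{ heavy},\\[2pt] \epsilon s(b)/2&b\text{ huge}.\end{cases}$$
The asymptotics of $\gamma$ and $\epsilon$ give three facts.

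1. If $b,c\le7n$, then $w(b,c)\le\gamma y(b,c)\le C\min(b,c)$.
2. Hence $\Phi(a,b)=0$ whenever $a>\Lambda$ and $b\le7n$.
3. If $b$ is huge, both $\gamma b^3$ and $2\gamma^2b^4$ are at most $\epsilon s(b)/2$. In particular, $V(a,b)\le0$ for $a\le b$.

We check (3) on irredundant lists. By fact 3, such a list has no huge entry $c\ge b$.

*Huge $b$.* All entries satisfy $c\le b$ and $V(b,c)\le\gamma y(b,c)\le\gamma b^2c$. A single entry gives at most $\gamma b^3$. Longer lists give at most $2\gamma^2b^4$, by Observation 3.6. Fact 3 concludes.

*Heavy $b$.* All entries satisfy $V(b,c)=w(b,c)\le Cc$. Single entries are covered by the definition of $\Phi$, and longer lists by Observation 3.6.

*The case $b=1$.* We verify that $V(1,c)\le K+c$ for $c\ge2$. This is an equality for light $c$, and follows from fact 3 for huge $c$. For heavy $c$ it follows from Lemma 3.7 and from $w(1,c)+M\le C+M<c$.

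*Light $b$.* We first show that $V(b,c)<c$ for heavy $c$. Here $\gamma y(b,c)=o(c)$ uniformly. In the maximum defining $\Phi(b,c)$, the first term is at most $c/2$. So is each term $w(c,c')-bc'$ with $c'\le c/(2C)$. For larger $c'$, Lemma 3.7 gives
$$w(b,c)+w(c,c')-bc'-c\le f(c,c')+o(c)-c'\le9+o(c)-\frac c{2C}<0 .$$
Together with the definition of $\Phi$ for light $c$, this yields
$$V(b,c)-c\le\max(11-2b,\,6-b,\,0)+o(1)\quad(c\ge2),\qquad V(b,1)=(9-b)_++o(1).$$

If $\sigma=1$, then $\mathcal L_{a,b}\le8-a$. If $\sigma\ge2$, then $\mathcal L_{a,b}\le\mathcal L_{1,b}-2(a-1)$. It therefore remains to prove
$$\sum_i\big(V(b,c_i)-c_i\big)-e_2(c)\le A_b,\qquad\text{where }A_b=9+b+o(1).$$

- If $b\ge4$, the left side is at most $4m-\binom m2+o(1)\le10+o(1)$.
- If $b=3$, the list $(1,1,1)$ gives $3K-15+9\gamma$, which equals $A_3$ by the choice of $K$. Each summand is at most $5+o(1)$. Every other list has $m\le2$ or $e_2\ge5$, and so gives at most $10+o(1)$.
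- If $b=2$, the lists $(1,1)$ and $(1,2)$ give $2K-7+2\gamma$ and $2K-7+4\gamma$. Both are at most $A_2=K+2-\gamma$, because $K\le9-5\gamma$. A summand is at most $6+o(1)$ when $c_i=1$, and at most $7+o(1)$ otherwise. So every other list gives at most $10+o(1)$.

Thus $\Phi$ is a potential. ∎

### 3.4. Bounded degrees suffice away from the star

**Proposition 3.9.** *Let $0<\gamma\le1$ and $\epsilon\ge5.6\gamma^2$. For every tree $T$ there is a tree $T'$ with $F(T')\ge F(T)$ and all weights below $2500/\gamma$.*

*Proof.* A star can be replaced by an edge. Otherwise, write $\sigma_v=\sum_{u\sim v}x_u$ and consider a vertex $v$ of weight $b\ge3$. Let its non-leaf neighbours be $u_1,\dots,u_m$, with weights $c_i$. Put $\tau_i=\sigma_{u_i}-b\ge0$.

Delete $v$ and its adjacent leaves. Add a path $z_1\cdots z_m$ and join $z_i$ to $u_i$. The old vertices keep their weights, and the new ones have weight at most $2$.

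By (2), $P$ is the sum of $x_ux_{u'}$ over pairs at distance two. The pairs that we destroy contribute $e_2(c)+b\sum\tau_i$. The pairs that we create contribute at most $2\sum\tau_i+8\sigma_v$. So $F$ increases by at least
$$\epsilon s(b)+e_2(c)+(b-2)\sum_i\tau_i-8\sigma_v-\gamma\sum_iy(b,c_i).$$

Repeat this operation while it can be done without decreasing $F$. The process stops, since the number of vertices of weight at least $3$ drops each time. In the final tree, every vertex $v$ of weight $b\ge3$ satisfies
$$\epsilon s(b)+\frac{\sigma_v^2}2<\sum_ic_iB_i,\qquad B_i=\frac{\gamma b(b+c_i-2)}2+\frac{c_i}2+8-\frac{(b-2)\tau_i}{c_i}.\tag{5}$$

Let $\rho$ be the maximum of $0$ and of the numbers $0.6\gamma x_u-\sigma_u/x_u$ over all non-leaves $u$. Suppose that $\gamma b\ge500$. We claim that $B_i\le0.55\gamma b^2+b\rho$.

If $c_i\le b/20$, this follows from $\tau_i\ge0$. Otherwise, we use $(\gamma b+1)/2\le0.6\gamma(b-2)$ and $\tau_i=\sigma_{u_i}-b$ to obtain
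$$B_i\le\gamma b^2/2+(b-2)\rho+20b+8,$$
which again gives the claim.

Divide (5) by $\gamma^2b^4$ and put $t=\sigma_v/(\gamma b^2)$. As $b\ge500$, we get
$$0.23<t\Big(0.55+\frac\rho{\gamma b}-\frac t2\Big).\tag{6}$$

Suppose that $\rho>300$. Then $\rho$ is attained at a vertex with $\gamma b>500$, and there $\rho/(\gamma b)=0.6-t$. The right side of (6) becomes $t(1.15-1.5t)<0.221$, a contradiction. So $\rho\le300$.

If some vertex had $\gamma b\ge2500$, the right side of (6) would be at most $0.67^2/2<0.225$. This is again a contradiction. ∎

### 3.5. A description of $\Delta(5)$

*Proof of Theorem 1.3.* In Proposition 3.8 we have $\epsilon/\gamma\to0$. So $\vec s$ is the only point of $\Delta(5)$ with $P=0$.

Use $(S/P,Y/P)$ as coordinates for the other points. The set $\Delta(5)$ is closed and convex, and contains $\vec m_0$ and $\vec s$. It therefore becomes the region between the horizontal axis and the graph of a concave non-decreasing function $\varphi$ on $[0,\infty)$. In the same way, $\operatorname{conv}(\Delta_D(5)\cup\{\vec s\})$ gives a function $\varphi_D\le\varphi$. By Theorem 2.3, $\varphi_D$ has finitely many linear pieces.

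The abscissae $S_n/P_n$ eventually increase to infinity. By Proposition 3.8, for a suitable $n_0$, the graph of $\varphi$ to the right of $\vec q_{n_0-1}$ consists of the segments $[\vec q_n,\vec q_{n+1}]$. By Lemma 3.7 their slopes are distinct, so they are edges for $n\ge n_0$.

Let $Y=\alpha_0S+\beta_0P$ be the line through $\vec q_{n_0}$ and $\vec q_{n_0+1}$. Choose
$$D_0\ge\max\big(n_0+2,\ 12/\alpha_0+3,\ 2500\beta_0+1\big).$$
Then $\varphi_{D_0}=\varphi$ between $\vec q_{n_0}$ and $\vec q_{n_0+1}$.

Consider a linear piece $Y=\alpha S+\beta P$ of $\varphi_{D_0}$ to the left of $\vec q_{n_0}$. By concavity, $\alpha\ge\alpha_0$ and $\beta\le\beta_0$, and $Y\le\alpha S+\beta P$ holds on $\Delta_{D_0}(5)$.

The $1$-millipede gives $\beta\ge1$. Since $s(d+1)/(d+1)^2\le d^2/24$, the $d$-millipede gives $\beta\ge d-\alpha d^2/24$ for $d\le D_0-2$. Taking $d$ nearest to $12/\alpha$ yields
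$$\alpha\beta\ge\max(\alpha,\ 6-\alpha^2/96)\ge5.6 .$$

Put $\gamma=1/\beta$ and $\epsilon=\alpha/\beta$. By Lemma 2.1(b), $F$ is bounded above on trees of maximum degree at most $D_0$. By Proposition 3.9, it is then bounded above on all trees. So $F\le0$ on $\Delta(5)$. Hence $\varphi=\varphi_{D_0}$ to the left of $\vec q_{n_0}$, and the stated description follows.

To test a linear inequality, evaluate it at $\vec s$ and at the vertices of $\Delta_{D_0}(5)$. Then decide the sign of one polynomial in $n$ on the integers $n\ge n_0$. ∎

## 4. Two explicit inequalities

We prove Theorem 1.4 by giving two potentials of a common form.

### 4.1. Quadratic potentials

Let $h(t)=\max_{\sigma\in\mathbb Z_{\ge0}}\sigma(t-\sigma/2)$. The maximum is attained at a non-negative integer nearest to $t$. The function $h$ is non-decreasing, and it satisfies $0\le h(t)\le t^2/2$ and $h(t)-h(t-1)\ge t-\frac12$.

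Given $K$ and numbers $\mu_b$ for $b\ge2$, define $\Phi$ by (4) and by $\Phi(a,b)=h(\mu_b-a)$, apart from a few *exceptional* pairs $(a,b)$. Put
$$\delta(1,c)=K+c-V(1,c),\qquad\delta(b,c)=c(\mu_b-c/2)-V(b,c)\quad(b\ge2).$$
Since $2e_2(c)=\sigma^2-\sum c_i^2$, for $b\ge2$ we have
$$\mathcal L_{a,b}(c)=g(\sigma)-\sum_i\delta(b,c_i),\qquad g(\sigma)=\sigma(\mu_b-a-\sigma/2).$$
We call the last sum the *loss* of the list. By this identity and Observation 3.5, $\Phi$ is a potential as soon as $\delta\ge0$ everywhere and (3) holds at the exceptional pairs.

Two estimates reduce the condition $\delta\ge0$ to a small table. Write $\nu_b=\mu_b-\gamma\binom b2$ and $\eta_c=\epsilon s(c)-\mu_c^2/2$.

*Large $c$.* For non-exceptional pairs with $b,c\ge2$, the bound $h(t)\le t^2/2$ gives
$$\delta(b,c)\ge c\nu_b+b\nu_c+\eta_c-\frac{b^2+c^2}2,\qquad\delta(1,c)\ge K+c+\nu_c+\eta_c-\frac12.\tag{7}$$
With $N=\binom c2$, we have $s(c)=N(N-1)/6$ and $c^2/2=N+c/2$.

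*Large $b$.* If $\mu_{b+1}-\mu_b=\kappa b$, then
$$\delta(b+1,c)-\delta(b,c)=(\kappa-\gamma)bc-\gamma\tbinom c2+\Phi(b,c)-\Phi(b+1,c).$$
This is non-negative in each of the following cases.

- **(A)** $2(\kappa-\gamma)b\ge\gamma(c-1)$ and $\Phi(b,c)\ge\Phi(b+1,c)$.
- **(B)** $c\ge2$, neither pair is exceptional, and $(\kappa-\gamma)bc+\nu_c\ge b+\frac12$.

### 4.2. The millipede segments

*Proof of Theorem 1.4(a).* Take $\gamma=29/42$, $\epsilon=144/42$, $K=6$ and
$$(\mu_2,\mu_3,\mu_4)=\tfrac1{42}(218,234,321),\qquad\mu_b=\tbinom b2+1\quad(b\ge5).$$
The exceptional values are $\Phi(1,2)=7$ and $\Phi(2,2)=9/2$. Substitution gives the following values of $42\,\delta(b,c)$.

| $b\backslash c$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| 1 | 42 | 13 | 0 | 42 | 232 |
| 2 | 0 | 47 | 84 | 126 | 299 |
| 3 | 0 | 23 | 0 | 0 | 156 |
| 4 | 42 | 65 | 0 | 0 | 181 |
| 5 | 109 | 115 | 33 | 58 | 289 |

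For $c\ge6$ we have $\nu_c\ge5.6$ and $\eta_c=(N^2-22N-7)/14$. Also $\nu_b\ge3.5$ for all $b\ge2$. So (7) gives $\delta(1,c)>0$ and
$$\delta(b,c)\ge3c+9+(N^2-36N-7)/14>3\qquad(2\le b\le5,\ c\ge6).$$
For $b\ge5$, $\delta(b,c)$ is non-decreasing in $b$, by (A) if $c\le3$ and by (B) if $c\ge4$. Hence $\delta\ge0$ everywhere.

At the exceptional pairs, lists have at most two entries. We measure in units of $1/42$.

- *Pair $(2,2)$, bound $189$.* If $\sigma\le2$, then $g\le184$. Otherwise $g\le213$ and the loss is at least $47$.
- *Pair $(1,2)$, bound $294$.* If $\sigma\le2$, then $g\le268$. If $\sigma=3$, then $g=339$ and the loss is at least $47$. If $\sigma\ge4$, then $g\le368$ and the loss is at least $84$.

The inequality follows from Lemma 3.4. It is tight at $\vec m_2\propto(9,1,18)$ and $\vec m_3\propto(16,5,48)$.

The line through $\vec m_3$ and $\vec m_4$ is $23Y=80S+44P$. Consider the caterpillar with periodic weights $(1,1,4,5,5,4)$, which is of the kind introduced in [BEMS]. Its counts are $(58,40,252)$, so $23Y=5796>5752=80S+44P$. The path lies strictly on the other side. So this line does not support $\Delta(5)$. ∎

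### 4.3. The inducibility of the wye

*Proof of Theorem 1.4(b).* Take $\gamma=295/768$, $\epsilon=1$, $K=921/128$ and
$$(\mu_2,\dots,\mu_6)=(6.08,\ 5.85,\ 6.32,\ 7.83,\ 10.01),\qquad\mu_b=\tfrac12\tbinom b2+\tfrac52\quad(b\ge7).$$
The exceptional values are
$$\Phi(1,2)=8.8,\quad\Phi(2,2)=6.2,\quad\Phi(1,3)=\tfrac{2571}{256},\quad\Phi(1,4)=\tfrac{889}{64},$$
$$\Phi(4,5)=6.8,\quad\Phi(5,5)=2.8,\quad\Phi(6,5)=\Phi(7,5)=0.1,$$
$$\Phi(4,6)=\tfrac{1153}{64},\quad\Phi(5,6)=12.1,\quad\Phi(6,6)=\tfrac{63}8 .$$
The table gives $\delta(b,c)$, rounded down.

| $b\backslash c$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| 1 | 1 | 0.01 | 0 | 0 | 0.04 | 1.84 | 4.12 | 10.44 |
| 2 | 0.0005 | 2.42 | 3.88 | 5.89 | 6.31 | 7.57 | 8.73 | 13.05 |
| 3 | 0.002 | 1.50 | 3.08 | 3.41 | 2.81 | 3.33 | 4.18 | 8.31 |
| 4 | 0.32 | 2.33 | 2.23 | 1.20 | 0.41 | 0.02 | 0.84 | 5.10 |
| 5 | 1.29 | 3.47 | 2.35 | 0.61 | 0.43 | 0.02 | 1.08 | 6.13 |
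| 6 | 2.55 | 4.19 | 2.33 | 0.16 | 0.59 | 0.04 | 2.33 | 8.45 |
| 7 | 4.23 | 5.17 | 3.23 | 0.60 | 0.17 | 1.73 | 5.57 | 13.18 |

For $c\ge9$ we have $N\ge36$, $\nu_c\ge6.6$ and $\eta_c=(N^2-34N-75)/24$. Also $\nu_b\ge3.9$ for all $b\ge2$. So (7) gives $\delta(1,c)>0$ and
$$\delta(b,c)\ge3.4c+11+(N^2-58N-75)/24>5\qquad(2\le b\le7,\ c\ge9).$$

Now let $b\ge7$, so that $\kappa-\gamma=89/768$. Condition (A) holds if $c\le5$, and also if $c\le8$ and $b\ge12$. Condition (B) holds if $c\ge9$. It also holds if $6\le c\le8$ and $b\le11$, because then $\nu_c>4$. Hence $\delta\ge0$ everywhere.

We check the exceptional pairs, recalling that a list has at most $b$ entries.

- *Pair $(2,2)$.* If $\sigma\le2$, then $g\le6.16$. Otherwise $g\le8.32$ and the loss is at least $2.42$.
- *Pair $(1,2)$.* If $\sigma\le2$, then $g\le8.16$. For $\sigma=3$, $\sigma=4$ and $\sigma\ge5$, we have $g\le10.74$, $12.32$ and $12.9$ respectively. The losses are at least $2.42$, $3.88$ and $5$.
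- *Pair $(1,3)$.* If $\sigma\le2$, then $g\le7.7$. The list $(1,1,1)$ gives equality. Other lists with $\sigma\in\{3,4\}$ have $g\le11.4$ and loss at least $1.5$. If $\sigma\ge5$, then $g\le11.75$ and the loss is at least $2.81$.
- *Pair $(1,4)$.* The list $(6)$ gives equality, and lists with several entries $6$ have $g<0$. All other non-empty lists have $g\le14.1$ and loss at least $0.32$.
- *Pair $(4,5)$.* If $1\le\sigma\le4$, then $g\le7.32$ and the loss is at least $0.61$. If $\sigma\ge5$, then $g\le6.65$.
- *Pair $(5,5)$.* If $1\le\sigma\le3$, then $g\le3.99$ and the loss is at least $1.29$. If $\sigma\ge4$, use $\mathcal L_{5,5}=\mathcal L_{4,5}-\sigma$.
- *Pairs $(6,5)$ and $(7,5)$.* It suffices to treat the first. We have $g(1)=1.33$ and $g(2)=1.66$, with losses at least $1.29$ and $2.58$. If $\sigma\ge3$, use $\mathcal L_{6,5}=\mathcal L_{5,5}-\sigma$.
- *Pairs $(a,6)$ with $a=4,5,6$.* Here $g(\sigma)>\Phi(a,6)$ only for $\sigma=10-a$, where $g$ equals $18.06$, $12.55$ and $8.04$ respectively. The one-entry list gives equality for $a=4$ and $a=6$, and at most $11.96$ for $a=5$. Longer lists have an entry at most $3$, so they lose at least $2.33$.

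Thus $\Phi$ is a potential, and $295Y\le768(S+P)$ holds on $\Delta(5)$. Since $P+S+Y=1$, this means $Y\le768/1063$. By Example 3.2, the comb with teeth $(4,6,6,4)$ attains this value. ∎

Comparing periodic trees suggests the following complete answer, which we have not proved.

**Conjecture 4.1.** The vertices of $\Delta(5)$ are:

- the points $\vec m_0,\dots,\vec m_3$ and $\vec s$;
- the profiles of the caterpillars with periodic weights $(1,1,4,5,5,4)$ and $(1,1,4,5,4)$;
- the profiles of the combs with teeth $(4,6,6,4)$, $(5,6,5)$, $(5,7,5)$, $(6,8,6)$, $(7,9,7)$ and $(7,10,7)$;
- the points $\vec q_n$ for $n\ge8$.

## 5. The linear inequalities of $\Delta(k)$ are undecidable

Matiyasevich's theorem [Mat] states that every recursively enumerable set of non-negative integers has the form $\{t\mid\exists n\in\mathbb Z_{\ge0}^r:\ U(t,n)=0\}$ for some integer polynomial $U$. Apply it to a non-recursive set, and consider the polynomials $U(t,\cdot)^2-1$. We obtain fixed integers $r,d\ge2$ for which the following problem is undecidable.

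> Given $G\in\mathbb Z[X_1,\dots,X_r]$ of degree at most $d$, is $G\ge0$ on $\mathbb Z_{\ge0}^r$?

We encode the variables as numbers of leaves. The trees representing different monomials are padded to a common size by a path. We then penalise hosts in which the padding is not unique.

### 5.1. The construction

Fix $k\ge k_0:=2r+3d+6$. Put $L=d+2$ and $R=k-L-2r-d$, so that $R\ge L+2$.

Let $\Gamma$ be the following tree. Take a path made of a *left arm* of $L$ vertices, then vertices $v_1,\dots,v_r$, then a *right arm* of $R$ vertices. Attach one leaf to each $v_i$. Define $\Gamma^+$ in the same way, but with both arms of $L+1$ vertices.

Let $a\in\mathbb Z_{\ge0}^r$ have sum $|a|\le d$. Obtain $H_a\in\mathcal T_k$ from $\Gamma$ by attaching $a_i$ more leaves to each $v_i$ and lengthening the right arm by $d-|a|$ vertices.

For an embedding $\phi$ of $\Gamma$ in a tree $T$, put $n_i(\phi)=\deg\phi(v_i)-3$. Let $t_j(\phi)$ be the number of ways to lengthen the right arm by $j$ vertices in $T$. Since $T$ has no cycles,
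$$\operatorname{inj}(H_a,T)=\sum_\phi t_{d-|a|}(\phi)\prod_i(n_i(\phi))_{a_i}.\tag{8}$$

Walk outwards from the image of the right end of $\Gamma$. Call $\phi$ *clean* if the first $d$ vertices met, including the starting one, all have degree two. In that case $t_j(\phi)=1$ for all $j\le d$. An embedding of $H_a$ is *dirty* if its restriction to $\Gamma$ is not clean.

**Definition 5.1.** A tree in $\mathcal T_k$ is *bad* if at least one of the following holds.

1. It has more than $r$ branch vertices.
2. It contains $\Gamma^+$.
3. It has at least two branch vertices and is not a caterpillar.

We write $B(T)$ for the number of bad subtrees of $T$.

**Lemma 5.2.** *If $T$ has diameter at least $k$, then each $H_a$ has at most $12k\cdot k!\,B(T)$ dirty embeddings in $T$.*

*Proof.* Let $\chi$ be a dirty embedding. Its *inner vertices* are the images of the arm vertices of $H_a$ other than the two ends. Let $g$ be their maximum degree in $T$. We turn $\chi$ into embeddings of bad trees.

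*Case $g\ge3$.* Choose an inner vertex $z$ of degree $g$. Delete the end of the arm not containing $z$, and add one of the $g-2$ unused neighbours of $z$. The new tree has $r+1$ branch vertices.

Fix the position of $z$ in $H_a$. The new embedding determines $g$. It comes from at most $g$ embeddings $\chi$, because the deleted vertex was adjacent to an inner vertex. As $g/(g-2)\le3$, the number of these $\chi$ is at most three times the number of embeddings of the new tree.

*Case $g=2$.* Now up to $d+1$ vertices can be deleted from the end of an arm, and they are recovered uniquely. Since $\chi$ is dirty, the outward walk reaches a first vertex $z$ of degree other than two within $d-1$ steps. This vertex is the right end of $\chi(H_a)$ or lies beyond it. There are three possibilities.

- Suppose that $\deg z\ge3$. Lengthen the right arm up to $z$ and add two further neighbours of $z$. This adds at most $d+1$ vertices, and we delete as many from the left arm. The new tree has $r+1$ branch vertices.
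- Suppose that $z$ is a leaf, but the left end of $\chi(H_a)$ is not a leaf of $T$. Lengthen the left arm by one vertex and shorten the right arm by one. The new tree contains $\Gamma^+$.
- Suppose that both are leaves. The path between them has fewer than $k$ vertices, and the only branch vertices of $T$ on it are the $\chi(v_i)$. By the assumption on the diameter, some $\chi(v_i)$ has a non-leaf neighbour $u$ off this path. Add $u$, if it is not already used, and a further neighbour of $u$. Delete as many vertices from the left arm, which keeps at least $d\ge2$ of them. The new tree has $r\ge2$ branch vertices and is not a caterpillar.

In these three situations, $\chi$ is determined by the new embedding and by the modification made to $H_a$.

Altogether at most $4k$ different modifications of $H_a$ are used. Each produces a bad tree, which has at most $k!\,B(T)$ embeddings in $T$. ∎

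### 5.2. The reduction

*Proof of Theorem 1.2.* Write $G=\sum_{|a|\le d}G_a\prod_i(X_i)_{a_i}$ with integers $G_a$. Put $M=12k\cdot k!\sum_a|G_a|$ and
$$\ell(\vec c_k(T))=\sum_aG_a\operatorname{inj}(H_a,T)+M\,B(T).$$
This defines an integer linear form $\ell$, computable from $G$. We show that $\ell\ge0$ on $\Delta(k)$ if and only if $G\ge0$ on $\mathbb Z_{\ge0}^r$.

Suppose that $G\ge0$, and let $T$ have diameter at least $k$. By (8), each clean $\phi$ contributes $G(n(\phi))\ge0$ to the first sum. By Lemma 5.2, the dirty embeddings contribute at least $-M\,B(T)$. So $\ell(\vec c_k(T))\ge0$. Large trees of bounded degree have large diameter, so $\ell\ge0$ on every $\Delta_D(k)$. By Lemma 2.1(a), $\ell\ge0$ on $\Delta(k)$.

Suppose instead that $G(n)<0$ for some $n$. Form a *gadget* from $\Gamma$ by attaching $n_i$ more leaves to each $v_i$ and lengthening the right arm by $k$ vertices. Join the right ends of $m$ gadgets to every $k$-th vertex of a path on $mk$ vertices. Call the resulting tree $T_m$.

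A $k$-vertex subtree of $T_m$ with at least two branch vertices lies in a single gadget. So it is a caterpillar with at most $r$ branch vertices. It cannot contain $\Gamma^+$, because the left arm of the gadget is too short. Hence $B(T_m)=0$.

Since $R>L$, every embedding $\phi$ of $\Gamma$ sends each $v_i$ to the corresponding vertex of a gadget, and the right arm along the right arm. It is therefore clean, with $n(\phi)=n$. There are at least $m$ such embeddings, so $\ell(\vec c_k(T_m))\le-m$. As $Z_k(T_m)=O(m)$, the form $\ell$ is negative at a point of $\Delta(k)$.

This proves undecidability. By Lemma 2.1(a) and Theorem 2.3, the invalid inequalities are recursively enumerable. So the valid ones are not. ∎

**Remark 5.3.** Jones [Jon] showed that $U$ can be taken of degree $4$ in $58$ unknowns. With $r=58$ and $d=8$, the proof gives $k_0=146$. We do not know the smallest $k$ for which the problem is undecidable. By Theorem 1.3, it is at least $6$.
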